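\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Mgnd}{\mathcal{M}_g^{\textup{nd}}}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmnostar}{Theorem}

\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}
\newtheorem*{rmknostar}{Remark}
\newtheorem*{conven}{Conventions and notations}

\begin{document}

\title{On the number of moduli of nondegenerate curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castryck and Voight proved that the nondegenerate curves of genus $g \geq 2$ depend on $\min(2g+1,3g-3)$ moduli if $g \neq 7$, and on $16$ moduli if $g=7$. We give a short proof, valid in every characteristic. Both the upper and the lower bound come from one computation of the rank of the Kodaira--Spencer map, which treats all Newton polygons alike. The exception in genus $7$ reflects the exceptional case of an elementary inequality between the numbers of vertices and of interior lattice points of a polygon.
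\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of any characteristic, let $\Delta \subset \R^2$ be a lattice polygon, and let $f=\sum c_{ij}x^iy^j \in k[x^{\pm1},y^{\pm1}]$ have its exponents in $\Delta$. Put $\partial_x=x\,\partial/\partial x$ and $\partial_y=y\,\partial/\partial y$, and write $f|_\tau$ for the part of $f$ with exponents in a face $\tau$. One calls $f$ \emph{$\Delta$-nondegenerate} if
\[ f|_\tau, \quad \partial_x f|_\tau, \quad \partial_y f|_\tau \]
have no common zero in the torus $\T^2=(k^*)^2$, whether $\tau$ is a vertex, an edge, or $\Delta$ itself. A curve is \emph{nondegenerate} if it is birational to the zero locus of such an $f$. Its genus is then the number of interior lattice points of $\Delta$.

Suppose that this number is $g \geq 2$. Inside the coarse moduli space $\calM_g$ over $k$, let $\calM_\Delta$ be the closure of the set of curves obtained from $\Delta$, and let $\Mgnd$ be the union of all the $\calM_\Delta$. The union is finite, since only finitely many polygons occur up to affine automorphisms of $\Z^2$ \cite{LZ}. Our subject is the main theorem of Castryck and Voight \cite{CV}.

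\begin{thmnostar}[Castryck--Voight]
For $g \geq 2$,
\[ \dim \Mgnd = \begin{cases} \min(2g+1,3g-3) & \text{if } g \neq 7,\\ 16 & \text{if } g=7. \end{cases} \]
Consequently, the general curve of genus $g$ is nondegenerate exactly when $g \leq 4$.
\end{thmnostar}

The upper bound in \cite{CV} is obtained by dividing out the automorphisms of a toric surface, as described by Bruns--Gubeladze \cite{BG}. The resulting count is estimated by refining an inequality of Haase--Schicho \cite{HS} with the help of the theorem on legal loops of Poonen--Rodriguez-Villegas \cite{PRV}. Hyperelliptic curves, trigonal curves and nonmaximal polygons each need their own argument, and one further case is settled by a computation starting from the sixteen polygons of genus one. The lower bound rests on a theorem of Koelman \cite{Koelman}, or on the geometry of special families such as trigonal curves.

The proof given here uses none of these ingredients. Let $\Delta^{(1)}$ be the convex hull of the interior lattice points of $\Delta$, and suppose that it has $v$ vertices and $g^{(1)}$ interior lattice points. Two exact sequences on the curve show that
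\begin{equation} \label{key}
\dim \calM_\Delta \leq 2g-3+v-g^{(1)}
\end{equation}
for every $\Delta$, and they also give the lower bounds that we need. By Pick's formula we then show that $v-g^{(1)} \leq 4$ unless $\Delta^{(1)}$ is a hexagon with seven lattice points. In exchange for this economy we use first-order deformations and the moduli stack of curves over $\Z$, which the upper bound in \cite{CV} does not require.

\begin{rmknostar}
The right-hand side of (\ref{key}) appears in the work of Brodsky--Joswig--Morrison--Sturmfels \cite[Lemma 4.2]{BJMS}, as the dimension of a cone of tropical honeycomb curves. That gives a tropical route to the lower bound, but their upper bound is quoted from \cite{CV}. Coles--Dutta--Jiang--Morrison--Scharf \cite{CDJMS} extend the tropical count to other polygons and match it with Koelman's formulas. The Kodaira--Spencer map of complex toric hypersurfaces has been studied by Giesler \cite{Giesler}, who describes its kernel through the automorphisms of the ambient variety. Castorena--Ciliberto \cite{CC} obtain the bound $2g+1$ for more general linear systems when $g \geq 22$. We do not rely on any of these results.
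\end{rmknostar}

Sections~\ref{sec:curves} and~\ref{sec:moduli} collect standard facts, Section~\ref{sec:KS} contains the rank computation, and Sections~\ref{sec:upper} and~\ref{sec:lower} deduce the two bounds.

\begin{conven}
A \emph{lattice polygon} $P$ is convex and two-dimensional, with vertices in $\Z^2$. For an edge $\tau$ of $P$, let $\ell(\tau)=\#(\tau\cap\Z^2)-1$ be its length and $n_\tau \in \Z^2$ its primitive inward normal. The \emph{height} over $\tau$ is the affine function $h_\tau$ that has linear part $n_\tau$ and vanishes on $\tau$. For any point $z \in P$, the sum $\sum_\tau \ell(\tau)h_\tau(z)$ is twice the area of $P$. So if $P$ has $\gamma$ interior lattice points, Pick's formula reads
\begin{equation} \label{pick}
\sum_\tau \ell(\tau)\bigl(h_\tau(z)-1\bigr)=2\gamma-2.
\end{equation}
The polygon $\Delta$ always has $g \geq 2$ interior and $r$ boundary lattice points, and $I$ denotes the set of the interior ones. If $\Delta^{(1)}=\conv(I)$ is a segment, then $v=2$ and $g^{(1)}=0$.
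\end{conven}

\section{Nondegenerate curves and their differentials} \label{sec:curves}

This section recalls classical material; see Fulton \cite{Fulton} for toric surfaces and Khovanski\u\i\ \cite{Khovanskii} for the differentials.

Let $X \subset \PP^{g+r-1}$ be the toric surface of $\Delta$. It has one torus orbit $\T_\tau$ for each face $\tau$. A nonzero $f$ with exponents in $\Delta$ defines a hyperplane section $V \subset X$. Nondegeneracy says that the hyperplane is transversal to every orbit, and in particular that it avoids the zero-dimensional ones. By Bertini's theorem for hyperplane sections, which holds in any characteristic, a general $f$ is nondegenerate.

Fix such an $f$. Given an edge $\tau$, we can make a monomial change of variables and multiply $f$ by a monomial so that $\tau=[0,\ell(\tau)]\times\{0\}$ and $h_\tau(i,j)=j$. We call these coordinates \emph{adapted} to $\tau$. The open set $\T^2\cup\T_\tau$ then has coordinate ring $k[x^{\pm1},y]$, and $V \cap \T_\tau$ consists of the $\ell(\tau)$ distinct nonzero roots of $f(x,0)$. At these points $\partial_xf \neq 0$, so $y$ is a local parameter on $V$. Thus $V$ is a smooth curve in the smooth locus of $X$, and it meets $X\setminus\T^2$ in a reduced divisor $B$ of degree $\sum_\tau\ell(\tau)=r$. Being a hyperplane section, $V$ is connected.

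For $m=(i,j)\in I$, let $\omega_m$ be the Poincar\'e residue on $V$ of
\[ \frac{x^iy^j}{f}\,\frac{dx}{x}\wedge\frac{dy}{y}. \]
Up to sign, this definition is compatible with the coordinate changes above.

\begin{lem} \label{differentials}
The form $\omega_m$ vanishes to order $h_\tau(m)-1$ at each point of $V\cap\T_\tau$. The curve $V$ has genus $g$, and the $\omega_m$ with $m\in I$ are a basis of $H^0(V,\Omega_V)$.
\end{lem}

\begin{proof}
The residue has no zeros or poles in $\T^2$. In adapted coordinates,
\begin{equation} \label{omega}
\omega_m=x^iy^{j-1}\frac{dy}{\partial_xf},
\end{equation}
which gives the order. So $\omega_m$ is regular, and by (\ref{pick}) it has $2g-2$ zeros. Newton polygons add under multiplication, so the only multiples of $f$ with exponents in $\Delta$ are the scalar ones. The $g$ forms $\omega_m$ are therefore linearly independent.
\end{proof}

\section{Moduli and tangent spaces} \label{sec:moduli}

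We next reduce the study of $\dim\calM_\Delta$ to linear algebra. As a morphism in positive characteristic may be inseparable, we set up the family over $\Z$.

The surface $X$ is defined and projective over $\Z$, and $f$ is nondegenerate precisely when the linear forms $f,\partial_xf,\partial_yf$ have no common zero on $X$. Hence the $\Delta$-nondegenerate polynomials, up to scalars, form an open subscheme $M_\Delta\subset\PP^{g+r-1}_\Z$. Over it, the universal hyperplane section is a smooth projective family of curves of genus $g$.

Recall that such curves are classified by a Deligne--Mumford stack $\mathfrak M_g$, smooth and of finite type over $\Z$, whose geometric fibers are irreducible of dimension $3g-3$ \cite[Section 5]{DM}. We obtain a morphism $M_\Delta\to\mathfrak M_g$. Its differential, at a point $f$ with values in an algebraically closed field, is the \emph{Kodaira--Spencer map}
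\[ \kappa_f\colon T_fM_\Delta\longrightarrow H^1(V,T_V), \]
tangent spaces being taken over that field.

\begin{lem} \label{dimrank}
The locus $\calM_\Delta$ over $k$ satisfies:
\begin{enumerate}
\item[(a)] $\dim\calM_\Delta\geq\rk\kappa_f$ for every $f\in M_\Delta(k)$;
\item[(b)] $\dim\calM_\Delta\leq\rk\kappa_f$ for some $f\in M_\Delta(\C)$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an \'etale surjection $W\to\mathfrak M_g$ from a scheme of finite type over $\Z$, and let $\varphi\colon U\to W$ be the base change of $M_\Delta\to\mathfrak M_g$. The scheme $U$ is smooth over $\Z$ of relative dimension $d=g+r-1$, and the differential of $\varphi$ at a point above $f$ is $\kappa_f$. Since $W_k\to\calM_g$ has finite fibers, we have $\dim\calM_\Delta=d-e$, where $e$ is the least local dimension of a fiber of $\varphi$ at a point of $U(k)$.

At a point above $f \in M_\Delta(k)$, the fiber has tangent space $\ker\kappa_f$. So $e\leq\dim\ker\kappa_f$, which is (a).

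The set of points of $U$ at which the fiber has dimension at most $e$ is open, by Chevalley's semicontinuity theorem \cite[13.1.3]{EGA}. It is nonempty and $U$ is flat over $\Z$, so it has complex points. By generic smoothness, a general such point has $\dim\ker\kappa_f\leq e$, which is (b).
\end{proof}

\section{The rank of the Kodaira--Spencer map} \label{sec:KS}

For $m\in I$, let $\delta(m)\in\{0,1,2\}$ be the dimension of the subspace of $k^2$ spanned by the normals $n_\tau$ of the edges with $h_\tau(m)=1$. The following proposition holds over any algebraically closed field $k$, and we will apply it over $\C$ as well.

\begin{prop} \label{rank}
For every $\Delta$-nondegenerate $f$, we have
\[ \rk\kappa_f\leq g-3+\sum_{m\in I}\delta(m). \]
Equality holds if, for each edge $\tau$, at most $\ell(\tau)$ points of $I$ have height $1$ over $\tau$.
\end{prop}

\begin{proof}
Let $N=\calO_V(1)$ be the normal bundle of $V$ in $X$. The form $\frac{dx}{x}\wedge\frac{dy}{y}$ has no zeros and has simple poles along $X\setminus\T^2$. So $N\cong\Omega_V(B)$ by adjunction, and $h^0(N)=g+r-1$ by Riemann--Roch. The space $T_fM_\Delta$ consists of the polynomials with exponents in $\Delta$, modulo $kf$. Restriction to $V$ maps it injectively, hence bijectively, to $H^0(N)$. This identifies $\kappa_f$ with the connecting map of
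\[ 0\to T_V\to T_X|_V\to N\to0; \]
see e.g.\ Sernesi \cite[Section 3.2]{Sernesi}. As $H^0(T_V)=0$, we find
\begin{equation} \label{first}
\rk\kappa_f=g+r-1-h^0(T_X|_V).
\end{equation}

To compute the last term, we restrict the residue sequence of $X$ \cite[Section 4.3]{Fulton} to $V$. Near $V$, the sheaf $\Omega_X$ consists of the forms $u_1\frac{dx}{x}+u_2\frac{dy}{y}$, with $u=(u_1,u_2)\in\calO_X^2$, whose residue $\langle n_\tau,u\rangle$ vanishes on $\T_\tau$ for every edge $\tau$. In adapted coordinates the inclusion $\Omega_X\subset\calO_X^2$ has matrix $\operatorname{diag}(1,y)$, and $y$ is a local parameter on $V$. Restricting to $V$ and tensoring with $\Omega_V$ therefore gives an exact sequence
\[ 0\to\Omega_X|_V\otimes\Omega_V\to k^2\otimes\Omega_V\to\Omega_V|_B\to0. \]
By Serre duality, its cohomology sequence ends in
\[ k^2\otimes H^0(\Omega_V)\xrightarrow{\ \rho\ }H^0(\Omega_V|_B)\to H^0(T_X|_V)^*\to k^2\to0, \]
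where $\rho(u\otimes\omega)$ takes the value $\langle n_\tau,u\rangle\,\omega(p)$ at $p\in V\cap\T_\tau$. Hence $h^0(T_X|_V)=r+2-\rk\rho$, and $r$ cancels from (\ref{first}):
\[ \rk\kappa_f=g-3+\rk\rho. \]

By Lemma~\ref{differentials}, an element of the source of $\rho$ can be written uniquely as $\sum_{m \in I} u_m\otimes\omega_m$ with $u_m\in k^2$. It lies in $\ker\rho$ if and only if, for each edge $\tau$,
\begin{equation} \label{kernel}
\sum_{m\in I,\ h_\tau(m)=1}\langle n_\tau,u_m\rangle\,\omega_m \quad\text{vanishes on } V\cap\T_\tau.
\end{equation}
This is certainly so if all the coefficients $\langle n_\tau,u_m\rangle$ in these sums are zero, which imposes exactly $\delta(m)$ linear conditions on each $u_m$. Thus $\rk\rho\leq\sum\delta(m)$.

Finally, suppose that at most $\ell(\tau)$ points of $I$ have height $1$ over $\tau$. In adapted coordinates these are points $(i,1)$ with consecutive values of $i$. By (\ref{omega}), condition (\ref{kernel}) says that $\sum_i\langle n_\tau,u_{(i,1)}\rangle x^i$ vanishes at $\ell(\tau)$ distinct elements of $k^*$. Up to a power of $x$ this is a polynomial of degree less than $\ell(\tau)$, so its coefficients are zero. If the hypothesis holds for every edge, then $\rk\rho=\sum\delta(m)$.
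\end{proof}

\begin{exm}
For plane curves of degree $d\geq4$, each edge has length $d$, with $d-2$ points of $I$ at height $1$. The triangle $\Delta^{(1)}$ has $3d-9$ boundary lattice points, and its three vertices count twice, so $\sum\delta(m)=3d-6$. We recover the familiar count $\rk\kappa_f=g+3d-9=\binom{d+2}{2}-9$.
\end{exm}

\section{The upper bound} \label{sec:upper}

We first derive the estimate announced in the introduction.

\begin{prop} \label{vertexbound}
For every $\Delta$, we have $\dim\calM_\Delta\leq2g-3+v-g^{(1)}$.
\end{prop}

\begin{proof}
Let $m\in I$ lie in the relative interior of the face $F$ of $\Delta^{(1)}$. For each edge $\tau$ of $\Delta$ we have $h_\tau\geq1$ on $\Delta^{(1)}$. So if $h_\tau(m)=1$, then $h_\tau$ is constant on $F$, that is, $n_\tau$ is orthogonal to $F$. Hence $\delta(m)\leq2-\dim F$, and summing over $m$ gives $\sum\delta(m)\leq g+v-g^{(1)}$. Now combine Proposition~\ref{rank} over $\C$ with Lemma~\ref{dimrank}(b).
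\end{proof}

It remains to compare $v$ with $g^{(1)}$. The least number of interior lattice points of a polygon with a given number of vertices has been studied by Arkinstall \cite{Arkinstall} and Simpson \cite{Simpson}, among others. We need only a weak estimate and prove it directly; the parity argument for pentagons is well known.

\begin{lem} \label{polygon}
Let $P$ be a lattice polygon with $v$ vertices and $\gamma$ interior lattice points. Then $v-\gamma\leq4$, unless $v=6$, $\gamma=1$ and $\#(P\cap\Z^2)=7$.
\end{lem}

\begin{proof}
This is clear if $v\leq4$. If $v=5$, then two vertices are congruent modulo $2$, so their midpoint is a lattice point. Either it is interior, or the two vertices are adjacent. In the second case, replacing one of them by the midpoint gives a smaller lattice pentagon inside $P$. So $\gamma\geq1$, by induction on the number of lattice points.

Now suppose that $v\geq6$ and $\gamma\leq v-5$. Let $z$ be the average of the vertices. Over any edge $\tau$, there are at most two vertices at each of the heights $0,1,2$. Summing over the vertices $p$, we get
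\begin{equation} \label{heights}
v\bigl(3-h_\tau(z)\bigr)=\sum_p\bigl(3-h_\tau(p)\bigr)\leq2(3+2+1)=12.
\end{equation}
Thus $h_\tau(z)-1\geq2-12/v\geq0$ for each of the $v$ edges, and (\ref{pick}) gives $2\gamma-2\geq2v-12$. It follows that $\gamma=v-5$ and that (\ref{heights}) is an equality. So over any edge there are exactly two vertices at each of the heights $0,1,2$, and the remaining $v-6$ vertices have height $3$.

Choose lattice coordinates in which one of these height functions is the second coordinate. Let $[a_j,b_j]$ be the slice of $P$ at height $j$, for $j=0,1,2$ and, if $v>6$, for $j=3$. Its endpoints are vertices of $P$; put $\lambda_j=b_j-a_j$. At a height $j$ other than the top and the bottom, the boundary turns at both endpoints, so $b_{j-1}+b_{j+1}<2b_j$ and $a_{j-1}+a_{j+1}>2a_j$. As all these numbers are integers,
\begin{equation} \label{concave}
\lambda_{j-1}+\lambda_{j+1}\leq2\lambda_j-2.
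\end{equation}
If $v>6$, then adding (\ref{concave}) for $j=1,2$ gives the contradiction
\[ \gamma=\lambda_1+\lambda_2-2\geq(\lambda_0+1)+(\lambda_3+1)\geq2+(v-6)=v-4. \]
So $v=6$ and $\lambda_1-1=\gamma=1$. Then (\ref{concave}) forces $\lambda_0=\lambda_2=1$, and $P$ has $2+3+2$ lattice points.
\end{proof}

\begin{thm} \label{upper}
We have $\dim\Mgnd\leq\min(2g+1,3g-3)$ for $g\neq7$, and $\dim\calM_7^{\textup{nd}}\leq16$.
\end{thm}

\begin{proof}
The set $\Delta^{(1)}$ contains exactly $g$ lattice points, so $v-g^{(1)}\leq g$. If it is a segment, then $v-g^{(1)}=2$. Otherwise Lemma~\ref{polygon} gives $v-g^{(1)}\leq4$ for $g\neq7$, and $v-g^{(1)}\leq5$ for $g=7$. Apply Proposition~\ref{vertexbound}.
\end{proof}

\section{The lower bound} \label{sec:lower}

To finish, we apply the equality case of Proposition~\ref{rank}. The polygons are those chosen by Castryck and Voight \cite[Section 12]{CV}, and they serve equally well in genus at most $4$.

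\begin{thm} \label{lower}
We have $\dim\Mgnd\geq\min(2g+1,3g-3)$ for all $g\geq2$, and $\dim\calM_7^{\textup{nd}}\geq16$.
\end{thm}

\begin{proof}
Write $g=2s+\varepsilon$ with $s\geq1$ and $\varepsilon\in\{0,1\}$, and let
\[ \Delta=\conv\{(0,0),\ (s+1+2\varepsilon,0),\ (s+1-\varepsilon,3),\ (0,3)\}. \]
Then $I$ consists of the two rows $(1,1),\dots,(s+\varepsilon,1)$ and $(1,2),\dots,(s,2)$. The edges are as follows.
\[
\begin{array}{l|c|c|l}
\tau & n_\tau & \ell(\tau) & \text{points of $I$ at height $1$} \\ \hline
\text{bottom} & (0,1) & s+1+2\varepsilon & \text{the $s+\varepsilon$ points of the lower row} \\
\text{top} & (0,-1) & s+1-\varepsilon & \text{the $s$ points of the upper row} \\
\text{left} & (1,0) & 3 & \text{the first point of each row} \\
\text{right} & (-1,-\varepsilon) & 3 & \text{the last point of each row}
\end{array}
\]
So the condition for equality in Proposition~\ref{rank} is met. In every characteristic, we have $\delta(m)=2$ at the $\min(g,4)$ points that begin or end a row, and $\delta(m)=1$ at the others. A $\Delta$-nondegenerate $f$ exists over $k$ by Section~\ref{sec:curves}, and Lemma~\ref{dimrank}(a) gives
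\[ \dim\calM_\Delta\geq\rk\kappa_f=2g-3+\min(g,4)=\min(3g-3,2g+1). \]

For $g=7$, take instead the hexagon
\[ \Delta=\{(i,j)\in\R^2 : |i|,\ |j|,\ |i+j|\leq2\}. \]
Here $I$ consists of the origin and the six vertices of $\frac12\Delta$. Each edge has length $2$, with two points of $I$ at height $1$. Each nonzero point of $I$ has height $1$ over two adjacent edges, whose normals form a basis of $\Z^2$. Hence $\sum\delta(m)=12$, and $\dim\calM_\Delta\geq7-3+12=16$.
\end{proof}

Theorems~\ref{upper} and~\ref{lower} together give the dimension formula. The nondegenerate curves form a constructible subset of the irreducible variety $\calM_g$. This subset contains a dense open set if and only if $\dim\Mgnd=3g-3$, that is, if and only if $g\leq4$. This completes the proof of the theorem stated in the introduction.

\begin{thebibliography}{99}

\bibitem{Arkinstall}
\textsc{J.~R.~Arkinstall}, \emph{Minimal requirements for Minkowski's theorem in the plane I}, Bull.\ Austral.\ Math.\ Soc.\ \textbf{22} (1980), 259--274.

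\bibitem{BJMS}
\textsc{S.~Brodsky}, \textsc{M.~Joswig}, \textsc{R.~Morrison}, and \textsc{B.~Sturmfels}, \emph{Moduli of tropical plane curves}, Res.\ Math.\ Sci.\ \textbf{2} (2015), Art.~4; \texttt{arXiv:1409.4395}.

\bibitem{BG}
\textsc{W.~Bruns} and \textsc{J.~Gubeladze}, \emph{Semigroup algebras and discrete geometry}, S\'emin.\ Congr.\ \textbf{6} (2002), 43--127.

\bibitem{CC}
\textsc{A.~Castorena} and \textsc{C.~Ciliberto}, \emph{On a theorem of Castelnuovo and applications to moduli}, \texttt{arXiv:1008.3248}.

\bibitem{CV}
\textsc{W.~Castryck} and \textsc{J.~Voight}, \emph{On nondegeneracy of curves}, Algebra Number Theory \textbf{3} (2009), no.~3, 255--281; \texttt{arXiv:0802.0420}.

\bibitem{CDJMS}
\textsc{D.~Coles}, \textsc{N.~Dutta}, \textsc{S.~Jiang}, \textsc{R.~Morrison}, and \textsc{A.~Scharf}, \emph{The moduli space of tropical curves with fixed Newton polygon}, \texttt{arXiv:2002.10874}.

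\bibitem{DM}
\textsc{P.~Deligne} and \textsc{D.~Mumford}, \emph{The irreducibility of the space of curves of given genus}, Publ.\ Math.\ IH\'ES \textbf{36} (1969), 75--109.

\bibitem{Fulton}
\textsc{W.~Fulton}, \emph{Introduction to toric varieties}, Annals of Math.\ Studies, vol.~131, Princeton University Press, Princeton, 1993.

\bibitem{Giesler}
\textsc{J.~Giesler}, \emph{The Kodaira-Spencer map for minimal toric hypersurfaces}, \texttt{arXiv:2203.01092}.

\bibitem{EGA}
\textsc{A.~Grothendieck}, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ.\ Math.\ IH\'ES \textbf{28} (1966).

\bibitem{HS}
\textsc{C.~Haase} and \textsc{J.~Schicho}, \emph{Lattice polygons and the number $2i+7$}, Amer.\ Math.\ Monthly \textbf{116} (2009), no.~2, 151--165.

\bibitem{Khovanskii}
\textsc{A.~G.~Khovanski\u\i}, \emph{Newton polyhedra, and toroidal varieties}, Functional Anal.\ Appl.\ \textbf{11} (1977), no.~4, 289--296.

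\bibitem{Koelman}
\textsc{R.~Koelman}, \emph{The number of moduli of families of curves on toric surfaces}, Ph.D.\ thesis, Katholieke Universiteit Nijmegen, 1991.

\bibitem{LZ}
\textsc{J.~Lagarias} and \textsc{G.~Ziegler}, \emph{Bounds for lattice polytopes containing a fixed number of interior points in a sublattice}, Canad.\ J.\ Math.\ \textbf{43} (1991), 1022--1035.

\bibitem{PRV}
\textsc{B.~Poonen} and \textsc{F.~Rodriguez-Villegas}, \emph{Lattice polygons and the number $12$}, Amer.\ Math.\ Monthly \textbf{107} (2000), no.~3, 238--250.

\bibitem{Sernesi}
\textsc{E.~Sernesi}, \emph{Deformations of algebraic schemes}, Grundlehren der Math.\ Wiss., vol.~334, Springer-Verlag, Berlin, 2006.

\bibitem{Simpson}
\textsc{R.~J.~Simpson}, \emph{Convex lattice polygons of minimum area}, Bull.\ Austral.\ Math.\ Soc.\ \textbf{42} (1990), 353--367.

\end{thebibliography}

\end{document}
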